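\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}

\begin{document}
\title{Triple diagrams from the outside in}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Dylan Thurston proved that minimal triple diagrams with the same
  matching are connected by $2\leftrightarrow2$ moves, and that an
  arbitrary diagram can be made minimal without ever gaining a
  crossing.  We prove both statements by a short induction that removes
  crossings at the boundary.  Its main input is that permuting the
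  inputs of a diagram commutes with permuting its outputs.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two reduced words for a permutation are related by braid and commutation
moves.  One can prove this by drawing a word as a wiring diagram and
pulling its wires into a standard position.  One can also argue in the
manner of Matsumoto and Tits \cite{Mat,Tits}: any descent of the
permutation can be brought to the end of the word, where it is removed.

Triple diagrams, which generalize domino tilings, satisfy a similar
theorem.  Thurston \cite{Thu} proved it by the first method.  Here we
give a simpler proof by the second.

\begin{definition}
  A \emph{triple diagram} consists of finitely many oriented arcs and
  closed curves, its \emph{strands}, immersed in a disk and considered
  up to isotopy.  Only the ends of the arcs lie on the boundary circle,
  and they are distinct.  Every multiple point is a transverse
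  \emph{crossing} of three branches.  Each complementary region lies
  to the left of all the edges bordering it, or to the right of all of
  them.
\end{definition}

Thus incoming and outgoing edges alternate around each crossing and
around the boundary.  The $n$ arcs pair the inputs with the outputs;
this pairing is the \emph{matching} of the diagram.  A diagram is
\emph{connected} if its union with the boundary circle is connected.  It
is \emph{minimal} if it is connected and no diagram with the same
matching has fewer crossings.

Three local moves preserve the matching.  The \emph{$2\leftrightarrow2$
move} and the \emph{$1\to0$ move} are drawn in Figure~\ref{fig:moves}.
The third move deletes a \emph{simple loop}, meaning a closed strand
that has no crossings and bounds an empty disk.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.42,thick,rounded corners=3pt,>=stealth,
    every node/.style={font=\small}]
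  \draw[->] (0,3)--(.5,3)--(2.5,1)--(5.8,1);
  \draw[<-] (-.3,2)--(3,2)--(5,0)--(5.5,0);
  \draw[->] (0,1)--(.5,1)--(2.5,3)--(5.8,3);
  \draw[<-] (-.3,0)--(3,0)--(5,2)--(5.5,2);
  \node at (-1,3) {$P$}; \node at (-1,2) {$Q$};
  \node at (-1,1) {$R$}; \node at (-1,0) {$S$};
  \node at (1.5,2.8) {$x$}; \node at (4,.15) {$y$};
  \node at (7.2,1.5) {$\longleftrightarrow$};
  \begin{scope}[shift={(9,0)}]
    \draw[->] (0,3)--(3,3)--(5,1)--(5.8,1);
    \draw[<-] (-.3,2)--(.5,2)--(2.5,0)--(5.5,0);
    \draw[->] (0,1)--(3,1)--(5,3)--(5.8,3);
    \draw[<-] (-.3,0)--(.5,0)--(2.5,2)--(5.5,2);
  \end{scope}
  \begin{scope}[shift={(19,.5)}]
    \draw[->] (0,0)--(2,2)--(2.8,2)--(2.8,1)--(-.3,1);
    \draw[->] (0,2)--(2,0)--(3.2,0);
    \node at (4.6,1) {$\longrightarrow$};
  \end{scope}
  \begin{scope}[shift={(25.4,.5)}]
    \draw[->] (0,0)--(.8,0)--(.8,1)--(-.3,1);
    \draw[->] (0,2)--(1.2,2)--(2.2,0)--(3.2,0);
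  \end{scope}
\end{tikzpicture}
\caption{The $2\leftrightarrow2$ move and the $1\to0$ move.  Each is
  also allowed with all arrows reversed.}
\label{fig:moves}
\end{figure}

\begin{theorem}[Thurston]\label{thm:main}
  Let $D$ and $M$ be triple diagrams with the same matching, with $M$
  minimal.  Then $D$ can be turned into $M$ by $2\leftrightarrow2$
  moves, $1\to0$ moves and deletions of simple loops.  If $D$ is also
  minimal, $2\leftrightarrow2$ moves suffice.
\end{theorem}

Here $D$ may be disconnected and may have closed strands.  The whole
proof is in Section~\ref{sec:peeling}, which depends neither on the
other sections nor on any cited result.

For completeness we also recover the companion results of \cite{Thu}.
Section~\ref{sec:realizing} shows that every matching occurs, and
Section~\ref{sec:minimal} gives the number of crossings in a minimal
diagram and the following test.  A \emph{parallel bigon} is a pair of
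strands that both run from one crossing to the same second crossing.

\begin{theorem}[Thurston]\label{thm:minimal}
  The minimal diagrams are exactly the connected diagrams with no
  self-intersecting strand and no parallel bigon.
\end{theorem}

\subsection*{History}
Thurston's proof moves a chosen strand to the boundary in four stages.
It removes self-intersections, then bigons of both kinds, then the
remaining crossings on one side of the strand, and finally floating
components.  Each stage applies the induction to a suitable subdisk, and
three infinite families of auxiliary moves are needed.  The textbook
account of Fomin, Williams and Zelevinsky \cite{FWZ} largely follows
this route.  Postnikov independently proved the corresponding statement
for reduced plabic graphs \cite[Theorem~13.4]{Pos}.  Oh and Speyer
\cite{OS} later found a short induction connecting maximal weakly
separated collections.  It rests on the theory of plabic tilings
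\cite{OPS} and does not treat the reduction of non-minimal diagrams.
The proof below has no auxiliary moves, normal forms or face labels, and
it never follows a strand through the interior of the disk.

Several ingredients are borrowed.  Passing to an innermost chord, as in
Lemma~\ref{lem:descents}, is an idea from \cite{Thu}, and our
irreducible diagrams imitate Postnikov's reduced graphs.  The operations
$T_i$ and $U_p$ are analogues of adding bridges and lollipops, which is
a standard way to construct one reduced graph for each permutation
\cite{ABC,MS}.  Fock and Marshakov \cite{FM} relate triple diagrams to
words in two commuting permutation groups; see also \cite{GG}.  What we
add is the induction in Proposition~\ref{prop:peel}, which shows
directly that \emph{every} irreducible diagram can be taken apart in
this way.  Sections~\ref{sec:realizing} and~\ref{sec:minimal} are
variants of arguments in \cite{Thu}.

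\section{Realizing matchings}
\label{sec:realizing}

Number the endpoints $1,\dots,2n$ around the circle, so that inputs and
outputs are told apart by parity.  A matched pair is a \emph{chord}.
Call a diagram \emph{clean} if it has no closed strand, no
self-intersecting strand and no parallel bigon.

\begin{proposition}\label{prop:realize}
  Every matching of inputs with outputs comes from a clean diagram
  having one crossing for each pair of chords $\{a,b\}$, $\{a',b'\}$
  with $a<a'<b<b'$ and $a\equiv a'\pmod 2$.
\end{proposition}

\begin{proof}
  Put the endpoints on a horizontal line and draw beneath it from left
  to right, carrying a stack of horizontal strands.  At the left end of
  a chord, start a strand on top of the stack.  At the right end, raise
  that strand to the top by triple crossings and let it finish.  Each
  crossing exchanges two heights $h$ and $h+2$, counted from the bottom.

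  The stack changes size by one at every endpoint.  So the strand of a
  chord $\{a,b\}$, $a<b$, always has height congruent to $a$ modulo~$2$,
  and just before $b$ the size of the stack is congruent to
  $b-1\equiv a$.  Hence the raising is possible.  Also, neighbors in the
  stack have opposite directions, so we obtain a triple diagram.

  Every strand is a horizontally monotone arc.  It therefore cannot meet
  itself, or form a parallel bigon with a strand of the opposite
  direction.  Each crossing contains exactly one pair of strands with
  the same direction.  Two such strands cross once if the one that
  started first finishes while the other is in the stack, and otherwise
  they do not cross.
\end{proof}

\section{Peeling diagrams}
\label{sec:peeling}

We read the labels of the endpoints modulo $2n$, and continue to call a
matched pair a chord.  A chord $\{p,p+1\}$ is \emph{short}.  Two chords
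are \emph{linked} if their ends alternate around the circle.  An
endpoint $j$ is a \emph{descent} if the chords at $j-1$ and $j+1$ are
linked.  These notions depend only on the matching.

\begin{lemma}\label{lem:descents}
  If $\{a,b\}$ is a chord, the interval $[a,b]=\{a,a+1,\dots,b\}$
  contains a short chord, or has descents of both parities in its
  interior.  A nonempty matching with no short chord has at least three
  descents of each parity.
\end{lemma}

\begin{proof}
  Take a smallest subinterval $[a',b']$ whose ends form a chord.  If
  this chord is not short, the chords at $a'+2$ and $b'-2$ leave
  $[a',b']$ and so are linked with it.  Then $a'+1$ and $b'-1$ are
  descents, and their parities differ.

  If there is no short chord, this gives a descent $j$ of either desired
  parity.  The two sides of the chord at $j$ then give two more.
\end{proof}

Write $D\sim D'$ if $D$ and $D'$ are related by $2\leftrightarrow2$
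moves.  We use two ways of enlarging a diagram $E$ by a collar around
its boundary.
\begin{itemize}
\item $U_pE$ has a new small arc without crossings, whose ends are
  numbered $p$ and $p+1$.
\item $T_iE$, defined for $n\ge2$, has a new crossing of the strands at
  $i-1$, $i$ and $i+1$.  Its matching is that of $E$ with the endpoints
  $i-1$ and $i+1$ exchanged.
\end{itemize}
They have the following three properties.
\begin{gather}
  T_iT_kE\sim T_kT_iE\quad\text{if $i$ and $k$ have opposite parity.}
  \label{eq:commute}\\
  T_iU_iE\ \text{ and }\ T_iU_{i-1}E\quad\text{admit a $1\to0$ move.}
  \label{eq:curl}\\
  T_iU_{i+1}E=T_{i+1}U_{i-1}E.\label{eq:turn}
\end{gather}
For $k=i\pm1$, property \eqref{eq:commute} is the $2\leftrightarrow2$
move exactly as drawn in Figure~\ref{fig:moves}; otherwise the two
crossings use disjoint endpoints.  In \eqref{eq:curl} the new arc joins
two adjacent legs of the new crossing.  Both sides of \eqref{eq:turn}
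consist of a crossing with four consecutive legs ending at
$i-1,\dots,i+2$ and the other two attached to~$E$.

\begin{definition}
  A diagram $D$ is \emph{irreducible} if no $D'\sim D$ admits a $1\to0$
  move or contains a simple loop.
\end{definition}

The part of an irreducible diagram inside a smaller disk is irreducible,
since a move there is a move in the whole diagram.  The next proposition
says that each short chord or descent in the matching of an irreducible
diagram can be displayed at the boundary.

\begin{proposition}\label{prop:peel}
  Let $D$ be irreducible.
  \begin{enumerate}
  \item[(a)] If $D$ is not empty, then $D\sim U_pE$ or $D\sim T_iE$ for
    some $p$ or $i$ and some $E$.  In particular, $D$ has endpoints.
  \item[(b)] If $\{p,p+1\}$ is a chord, then $D=U_pE$ for some $E$.
  \item[(c)] If $j$ is a descent, then $D\sim T_jE$ for some $E$.
  \end{enumerate}
\end{proposition}

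\begin{proof}
  The crossings divide the strands into edges; a closed strand without
  crossings counts as one edge.  An edge is \emph{inner} if it does not
  reach the boundary.  The \emph{size} of a diagram with $c$ crossings,
  $n$ arcs and $e$ inner edges is $c+n+2e$.  It is unchanged by
  $2\leftrightarrow2$ moves, and $E$ is smaller than both $U_pE$ and
  $T_iE$.  We assume the proposition for all diagrams smaller than $D$,
  and prove the three parts in order.

  \medskip\noindent\textbf{Step 1. Cut an edge to prove (a).}
  If $D$ has no inner edge, it is a disjoint union of arcs without
  crossings and of single crossings with all six legs on the boundary.
  An outermost component has consecutive endpoints, which gives (a).

  Otherwise some inner edge borders a region that reaches the boundary
  circle: take the first inner edge met by a generic path from the
  circle, noting that both regions beside a non-inner edge reach the
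  circle.  Pull this edge across that region and cut it at the circle.
  The result $D'$ is the part of $D$ in a smaller disk.  It has one more
  arc and one fewer inner edge, so it is smaller than $D$.  Number its
  two new endpoints $0$ and $1$, and let $\{1,b\}$ be its chord at $1$.

  If $b=0$, then $D'=U_0E$ by (b), and $D$ contains a simple loop.  So
  $b\ne0$.  In particular the edge we cut was not an entire closed
  strand, so the edge of $D'$ at $1$ leads to a crossing.  By (b) again,
  $b\neq2$.  Lemma~\ref{lem:descents} now gives, in $[1,b]$, a short
  chord $\{p,p+1\}$ with $p\ge2$, or an odd descent $i$ with $3\le i<b$.
  By induction $D'\sim U_pE$ or $D'\sim T_iE$.  The displayed arc or
  crossing involves neither $0$ nor $1$, so it is still displayed when
  we rejoin these two endpoints.

  \medskip\noindent\textbf{Step 2. Display a short chord.}
  A $2\leftrightarrow2$ move does not affect an arc without crossings or
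  an empty half-disk that it cuts off.  So in proving (b) we may assume,
  by (a), that $D=U_qE$ or $D=T_iE$.  Number the endpoints so that
  $p=1$.

  Suppose $D=U_qE$.  If $n=1$, then $E$ is empty by (a), and we are
  done.  If $n\ge2$, then either $q=1$, or the displayed arc avoids $1$
  and $2$ and we apply (b) to $E$.

  Suppose $D=T_iE$.  If $i\notin\{0,1,2,3\}$ we again apply (b) to $E$.
  Up to reflection, the remaining cases are $i=2$ and $i=3$, and neither
  can occur.
  \begin{itemize}
  \item If $i=2$, then $E$ has the chord $\{2,3\}$.  By induction
    $D=T_2U_2E'$, which is not irreducible by \eqref{eq:curl}.
  \item If $i=3$, then $E$ has the chord $\{1,4\}$.  It does not have
    the chord $\{2,3\}$, again by induction and \eqref{eq:curl}.  So $2$
    is a descent of $E$.  By induction and \eqref{eq:commute},
    $D\sim T_3T_2E'\sim T_2T_3E'$, which the previous case excludes.
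  \end{itemize}

  \medskip\noindent\textbf{Step 3. Pass from one descent to another.}
  A short chord is linked with no other chord, so it avoids $j\pm1$ and
  therefore also $j$.  If $D$ has one, write $D=U_pE$ by (b) and apply
  (c) to $E$.  We may thus assume that $D$ has no short chord; in
  particular $n\ge3$.  By (a), the set
  \[
    X=\{\,i : D\sim T_iE\text{ for some }E\,\}
  \]
  is not empty.  Call $i$ and $k$ \emph{twins} if the matching carries
  $\{i-1,i+1\}$ onto $\{k-1,k+1\}$.  Each endpoint has at most one twin.
  We claim:
  \begin{quote}\itshape
    If $i\in X$, then $X$ contains every descent $k$ of the opposite
    parity that is not the twin of $i$.
  \end{quote}

  Let $D\sim T_iE$, and consider the four ends of the two linked chords
  of $D$ at $k\pm1$.  Passing from $D$ to $E$ exchanges $i-1$ and $i+1$.
  This fixes $k\pm1$, by parity, and it moves at most one of the other
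  two ends, since $i$ and $k$ are not twins.  If the cyclic order of the
  four ends is unchanged, then $k$ is a descent of $E$, and induction
  and \eqref{eq:commute} give
  \[
    D\sim T_iT_kE'\sim T_kT_iE'.
  \]
  Otherwise one end has jumped over another, which must be $i$.  By
  parity $i=k\pm1$, and after a reflection $k=i+1$.  One of the chords
  of $D$ at $i$ and $i+2$ then ends at $i\pm1$.  Since it is not short,
  it is $\{i-1,i+2\}$.  So $E$ has the chord $\{i+1,i+2\}$, and (b) and
  \eqref{eq:turn} give
  \[
    D\sim T_iU_{i+1}E'=T_kU_{i-1}E'.
  \]
  In both cases $k\in X$, as claimed.

  There are at least three descents of each parity, by
  Lemma~\ref{lem:descents}.  Given $i\in X$, the claim therefore puts
  two descents of the opposite parity in $X$.  No endpoint is the twin
  of both, so $X$ contains every descent with the parity of $i$.
  Repeating the argument from one of those two descents gives the other
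  parity.  Hence $j\in X$.
\end{proof}

\begin{corollary}\label{cor:unique}
  Irreducible diagrams $D$ and $D'$ with the same matching satisfy
  $D\sim D'$.
\end{corollary}

\begin{proof}
  If there are no endpoints, both diagrams are empty by
  Proposition~\ref{prop:peel}(a).  Otherwise the matching has a short
  chord or a descent, by Lemma~\ref{lem:descents}.  So $D\sim FE$ and
  $D'\sim FE'$ for one and the same operation $F=U_p$ or $F=T_j$.  The
  diagrams $E$ and $E'$ are irreducible and have the same matching, so
  $E\sim E'$ by induction on size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  A $2\leftrightarrow2$ move preserves the number of crossings and the
  number of closed strands without crossings.  The other two moves lower
  this pair of numbers lexicographically.  Hence $D$ can be turned into
  an irreducible diagram.  For a minimal diagram the first number is as
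  small as possible and the second is zero, so minimal diagrams are
  irreducible.  Both assertions now follow from
  Corollary~\ref{cor:unique}.
\end{proof}

\section{Recognizing minimal diagrams}
\label{sec:minimal}

To deduce Theorem~\ref{thm:minimal} we need one lemma.

\begin{lemma}\label{lem:clean}
  A $2\leftrightarrow2$ move takes a clean diagram to a clean diagram.
\end{lemma}

\begin{proof}
  Reversing all arrows if necessary, we may take the clean diagram to
  contain the leftmost picture of Figure~\ref{fig:moves}, which we
  enclose in a rectangle.  The pieces $P,Q,R,S$ lie on four different
  strands.  Indeed, every two of them meet except $R$ and $S$, and a
  strand containing both of these would pass through $x$ and $y$,
  forming a parallel bigon with $P$ or $Q$.  So the move creates no
  self-intersection.  It creates no closed strand either.

  The move deletes two meetings of $P$ and $Q$, and creates two meetings
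  of $R$ and $S$, which these strands visit in opposite orders.  Every
  other pair meets once in the rectangle, both before and after.  A new
  parallel bigon would therefore require $R$ and $S$ to meet after both
  have left the rectangle, or before both have entered it.

  In the first case, follow $R$ from the rectangle to the first such
  meeting and return along $S$.  This path and part of the boundary of
  the rectangle enclose a disk outside the rectangle.  The four exits
  occur in the cyclic order $Q,S,P,R$, so $P$ or $Q$ exits into this
  disk.  To reach the boundary circle it must cross the path.  But it
  already met both $R$ and $S$ in the rectangle, so the original diagram
  had a parallel bigon.  The second case is the same with the strands
  followed backwards, since the entrances occur in the cyclic order
  $P,R,Q,S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
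  In a connected diagram without self-intersecting strands, a closed
  strand crosses some other strand at least twice, which gives a
  parallel bigon.  A diagram without closed strands is connected.  So
  the theorem asserts that minimal and clean diagrams are the same.

  A clean diagram is irreducible, by Lemma~\ref{lem:clean}.  Any diagram
  with the same matching can be turned into an irreducible one, and
  hence into this one by Corollary~\ref{cor:unique}, without gaining
  crossings.  Thus clean diagrams are minimal.  Conversely, by
  Theorem~\ref{thm:main} a minimal diagram is related by
  $2\leftrightarrow2$ moves to the clean diagram of
  Proposition~\ref{prop:realize}, so it is clean.
\end{proof}

In particular, Proposition~\ref{prop:realize} counts the crossings of
every minimal diagram.

\section{Connections and a question}
\label{sec:connections}

\subsection{The braid relation}
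The operations $T_i$ of one parity permute the inputs, and those of the
other parity permute the outputs.  In the Matsumoto--Tits argument one
passes between two neighboring descents by a braid relation.  We never
had to check one.  On a circle there are enough descents of the other
parity to pass through one of those instead, using only
\eqref{eq:commute} and the isotopy \eqref{eq:turn}.

\subsection{Cycles of moves}
Thurston conjectured that the cycles of $2\leftrightarrow2$ moves among
minimal diagrams are generated by certain squares, pentagons and
decagons.  Balitskiy and Wellman \cite{BW} proved this using zonotopal
tilings.  Step~3 above comes down to the connectivity of a graph whose
vertices are the descents, which suggests looking one dimension higher.

\begin{question}
  Can the theorem of Balitskiy and Wellman be proved by the same
  induction, using a simply connected complex on the set of descents?
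\end{question}

\begin{thebibliography}{99}

\bibitem{ABC} N.~Arkani-Hamed, J.~Bourjaily, F.~Cachazo, A.~Goncharov,
  A.~Postnikov and J.~Trnka, \emph{Scattering amplitudes and the
  positive Grassmannian}, arXiv:1212.5605.

\bibitem{BW} A.~Balitskiy and J.~Wellman, \emph{Flip cycles in plabic
  graphs}, arXiv:1902.01530.

\bibitem{FM} V.~V.~Fock and A.~Marshakov, \emph{Loop groups, clusters,
  dimers and integrable systems}, arXiv:1401.1606.

\bibitem{FWZ} S.~Fomin, L.~Williams and A.~Zelevinsky,
  \emph{Introduction to cluster algebras.  Chapter 7}, arXiv:2106.02160.

\bibitem{GG} P.~Galashin and T.~George, \emph{Move-reduced graphs on a
  torus}, arXiv:2212.12962.

\bibitem{Mat} H.~Matsumoto, \emph{G\'en\'erateurs et relations des
  groupes de Weyl g\'en\'eralis\'es}, C.~R. Acad. Sci. Paris
  \textbf{258} (1964), 3419--3422.

\bibitem{MS} G.~Muller and D.~E.~Speyer, \emph{The twist for positroid
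  varieties}, arXiv:1606.08383.

\bibitem{OPS} S.~Oh, A.~Postnikov and D.~E.~Speyer, \emph{Weak
  separation and plabic graphs}, arXiv:1109.4434.

\bibitem{OS} S.~Oh and D.~E.~Speyer, \emph{Links in the complex of
  weakly separated collections}, arXiv:1405.5191.

\bibitem{Pos} A.~Postnikov, \emph{Total positivity, Grassmannians, and
  networks}, arXiv:math/0609764.

\bibitem{Thu} D.~P.~Thurston, \emph{From dominoes to hexagons},
  arXiv:math/0405482 (2004, revised 2016).

\bibitem{Tits} J.~Tits, \emph{Le probl\`eme des mots dans les groupes de
  Coxeter}, Symposia Mathematica, vol.~1, Academic Press, 1969,
  175--185.

\end{thebibliography}
\end{document}
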